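\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ls}[2]{{#1}/_{\mathrm{lax}}\,{#2}}
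\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lan}{Lan}

\begin{document}

\title{Arbitrary weighted colimits in lax slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which weighted 2-colimits exist in a lax slice, and how they are computed, with no restriction on the weight or on the diagram. The domain 2-functor preserves a colimit as soon as the colimit of the domains exists, and it preserves all colimits if the base has products. Reflection and lifting are governed by one necessary and sufficient condition. It follows, for example, that the 2-category of small diagrams in a category is cocomplete precisely when that category has connected colimits.

We then classify the weights whose colimits lift to every lax slice. They form a class strictly larger than the one generated by oplax colimits. For flexible weights, and for weights on ordinary categories, it is enough to test lax slices of $\Cat$; for general weights it is not.

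Finally, we characterize the colimits in a lax slice of $\Cat$ that are stable under all changes of base along split opfibrations, and the split opfibrations whose change of base has a right 2-adjoint.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Colimits in an ordinary slice $\mathcal{C}/M$ are completely understood: the domain functor reflects and lifts all of them, and it preserves all of them if $\mathcal{C}$ has products. Mesiti's~\cite{Mes} develops a 2-dimensional counterpart for the lax slice $\ls{\E}{M}$ of a 2-category $\E$. Working with cartesian-marked oplax conical colimits, he shows that $\dom\colon\ls{\E}{M}\to\E$ reflects the universality of cocones whose triangles are filled with isomorphisms \cite[Theorem~3.14]{Mes}. He also shows that $\dom$ lifts the colimits of \emph{$\mathcal{F}$-diagrams}, which send the marked morphisms to strictly commutative triangles, and that it preserves such colimits if $\E$ has products \cite[Propositions~4.3 and~4.8]{Mes}. This leaves out, for instance, the coequalizer of two arbitrary morphisms of the lax slice.

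Our main result replaces these sufficient conditions by necessary and sufficient ones, valid for all weights and all diagrams. We write $W*F$ for the colimit of $F$ weighted by $W$. We write $T$ for the weight of conical oplax colimits, so that the objects of $T(a)$ are the morphisms with domain $a$ (Construction~\ref{cons:T}).

\begin{theorem}\label{thm:main}
Let $W\colon\A\op\to\Cat$ be a weight.
\begin{enumerate}
\item Let $H\colon\A\to\ls{\E}{M}$ be a 2-functor such that $W*H$ exists. Then $\dom$ preserves this colimit if and only if $W*\dom H$ exists. This is always the case if $\E$ has binary products with $M$.
\item Let $H\colon\A\to\ls{\E}{M}$ be a 2-functor such that $W*\dom H$ exists. Then $W*H$ exists if and only if the category of $W$-cocylinders for $H$ with vertex $1_M$ has an initial object.
\item The domain 2-functor lifts $W$-colimits for every $\E$ and every $M$ if and only if there is a 2-natural transformation $l\colon W\to T$ such that the canonical map
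\[\pi_0\bigl(W(f)\comma x\bigr)\longrightarrow T(a)\bigl(f,l(x)\bigr)\]
is bijective for all $f\colon a\to b$ in $\A$ and $x\in W(a)$.
\end{enumerate}
\end{theorem}

Part (i) is Theorem~\ref{thm:pres}. It shows that preservation does not need the restriction to $\mathcal{F}$-diagrams (compare \cite[Remark~4.10]{Mes}). It also settles the case without products, left aside in \cite[Remark~4.4]{Mes}.

Part (ii) comes from an exact criterion for reflection and lifting (Theorem~\ref{thm:crit}), which can be phrased with a single Kan extension. We deduce that a lax slice of a cocomplete 2-category is cocomplete precisely when its base object admits left Kan extensions along coidentifiers (Theorem~\ref{thm:cocomplete}). Several 1-dimensional results precede these. Colimits in opfibred categories go back to Gray's~\cite{Gray}, and part (ii) is a weighted analogue of the description of fibred colimits in Lucatelli Nunes and V\'ak\'ar's~\cite[Section~2.3]{LV}. Clementino and Lucatelli Nunes's~\cite[Section~9]{CL} treats the preservation of coequalizers when the base has them, and relates lax slices to Kan extensions. Peschke and Tholen's~\cite{PT} and Clementino, Lucatelli Nunes and Prezado's~\cite{CLP} prove that the ordinary category of small diagrams in a cocomplete category $M$ is cocomplete. Corollary~\ref{cor:connected} obtains all weighted colimits from connected colimits in $M$, and shows that these are necessary.

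Part (iii) is Theorem~\ref{thm:class}, the central result of the paper. We call the weights that it describes \emph{anchored}. The closest earlier classification is Lack and Shulman's~\cite{LS}, of the limits that lift to algebras and lax morphisms, with prescribed strict projections, for every 2-monad. When $\E$ has products, the lax slice is an instance of the dual situation, for the comonad $M\times-$. Also related is Brown's~\cite{Brown}, which identifies the weights for oplax colimits with the coalgebras for the oplax transformation classifier. All those weights are anchored, but there are anchored weights outside their saturation (Remark~\ref{rem:larger}). We also decide whether lax slices of $\Cat$ suffice to detect anchored weights. They do for flexible weights and for weights on ordinary categories (Theorem~\ref{thm:cattest}), and they do not in general (Example~\ref{ex:klein}).

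Lastly, we consider the change of base $\tau^*$ between lax slices of $\Cat$, along a split opfibration $\tau$. By \cite[Theorem~5.5]{Mes}, it has a lax right adjoint and preserves the colimits of $\mathcal{F}$-diagrams whose coprojections are strictly commutative triangles. We determine exactly which colimits are preserved by every $\tau^*$ (Theorem~\ref{thm:stable}), and exactly when $\tau^*$ has a right 2-adjoint (Theorem~\ref{thm:adjoint}).

\subsection*{Outline of the paper}
In Section~\ref{sec:dom}, we prove the results on preservation, reflection and lifting for a given diagram. In Section~\ref{sec:kan}, we express them through Kan extensions and characterize cocompleteness. In Section~\ref{sec:weights}, we classify the weights that are always lifted. Section~\ref{sec:base} is devoted to change of base.

\section{Preservation, reflection and lifting for the domain 2-functor}\label{sec:dom}

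In this section, we prove parts (i) and (ii) of Theorem~\ref{thm:main}. Both rest on the description of a cocylinder in the lax slice as a cocylinder in the base together with a family of 2-cells.

Throughout the paper, 2-categories are locally small, weights have small domain and colimits are strict weighted 2-colimits. For a 2-functor $N\colon\A\op\to\Cat$ we write $f^*$ for $N(f)$. We often omit the index of a component of a 2-natural transformation.

\begin{recall}\label{rec:slice}
The objects of $\LL=\ls{\E}{M}$ are the morphisms $t\colon K\to M$ of $\E$. A morphism $t\to t'$ is a pair $(f,\alpha)$ with $f\colon K\to K'$ and $\alpha\colon t\Rightarrow t'f$. A 2-cell $(f,\alpha)\Rightarrow(f',\alpha')$ is a 2-cell $\delta\colon f\Rightarrow f'$ with $t'\delta\cdot\alpha=\alpha'$. Thus $\dom$ is a discrete opfibration on each hom-category.

An \emph{oplax cone} $h$ on $N\colon\A\op\to\Cat$ consists of objects $h_a\in N(a)$ and morphisms $h_f\colon h_a\to f^*h_b$, for $f\colon a\to b$, such that
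\[h_{1}=1,\qquad h_{rf}=f^*(h_r)\circ h_f,\qquad N(\delta)_{h_b}\circ h_f=h_{f'}\quad\text{for }\delta\colon f\Rightarrow f'.\]
A 2-functor $H\colon\A\to\LL$ amounts to a 2-functor $F=\dom H$ and an oplax cone $h$ on $\E(F-,M)$, with $H(a)=h_a$ and $H(f)=(Ff,h_f)$. We write $H=(F,h)$.

Given a weight $W$, the category of \emph{cocylinders} for $F$ with vertex $Z$ is $\Cyl(F,Z)=[\A\op,\Cat](W,\E(F-,Z))$. A cocylinder $\theta$ with vertex $C$ is \emph{universal}, and exhibits $C$ as $W*F$, if the induced functor $\theta^*\colon\E(C,Z)\to\Cyl(F,Z)$ is an isomorphism for every $Z$. We say that $\dom$ \emph{lifts} $W$-colimits if, for every $H$, every universal cocylinder for $\dom H$ is the image of a universal cocylinder for $H$.
\end{recall}

\begin{definition}
Let $h$ be an oplax cone on $N$ and let $g\colon W\to N$ be 2-natural. A \emph{filler} from $h$ to $g$ is a family of morphisms $\alpha_x\colon h_a\to g(x)$, for $a\in\A$ and $x\in W(a)$, such that
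\begin{equation}\label{eq:filler}
g(\xi)\circ\alpha_x=\alpha_{x'}\qquad\text{and}\qquad \alpha_{f^*y}=f^*(\alpha_y)\circ h_f
\end{equation}
for all $\xi\colon x\to x'$ in $W(a)$, $f\colon a\to b$ and $y\in W(b)$. The category $\Fill_W(h)$ has as objects the pairs $(g,\alpha)$. A morphism $(g,\alpha)\to(g',\alpha')$ is a modification $\gamma\colon g\to g'$ with $\gamma_x\circ\alpha_x=\alpha'_x$ for all $x$.
\end{definition}

\begin{lemma}\label{lem:cyl}
Let $H=(F,h)$ and $z\colon Z\to M$. A cocylinder for $H$ with vertex $z$ is a pair $(\sigma,\alpha)$, with $\sigma\in\Cyl(F,Z)$ and $\alpha$ a filler from $h$ to $z\sigma$. A morphism $(\sigma,\alpha)\to(\sigma',\alpha')$ is a modification $\Sigma\colon\sigma\to\sigma'$ with $z\Sigma\cdot\alpha=\alpha'$. In particular $\Cyl(H,z)\to\Cyl(F,Z)$ is a discrete opfibration, and $\Cyl(H,1_M)=\Fill_W(h)$.
\end{lemma}
\begin{proof}
A cocylinder over $\sigma$ has components $(\sigma(x),\alpha_x)\colon h_a\to z$. The first equation in \eqref{eq:filler} says that $\sigma(\xi)$ is a 2-cell of $\LL$. The second says that the component at $f^*y$ is the component at $y$ composed with $H(f)$. All the other axioms for cocylinders and modifications are equations between 2-cells, and these hold in $\LL$ if and only if they hold in $\E$.
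\end{proof}

\begin{theorem}\label{thm:pres}
Let $\zeta=(\theta,\eta)$ be a universal cocylinder for $H=(F,h)$, with vertex $q\colon C\to M$. Assume either that $W*F$ exists, or that the 2-product $M\times Z$ exists for every $Z\in\E$. Then $\theta$ is universal.
\end{theorem}
\begin{proof}
Suppose that $\theta'$ is a universal cocylinder for $F$, with vertex $D$, and let $k\colon D\to C$ satisfy $k\theta'=\theta$. By Lemma~\ref{lem:cyl}, $(\theta',\eta)$ is a cocylinder for $H$ with vertex $qk$. So there is $(s,\beta)\colon q\to qk$ with $(s,\beta)\zeta=(\theta',\eta)$. Then $(k,1)(s,\beta)\zeta=\zeta$, whence $ks=1$. Moreover $sk\theta'=s\theta=\theta'$, whence $sk=1$. So $k$ is invertible and $\theta$ is universal.

Suppose instead that the products exist. Fix $Z$ and let $\pi\colon M\times Z\to M$ be the projection. There is an isomorphism
\[\LL(t,\pi)\cong\LL(t,1_M)\times\E(\dom t,Z),\]
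2-natural in $t$. It identifies the isomorphism $\zeta^*\colon\LL(q,\pi)\to\Cyl(H,\pi)$ with
\[\zeta^*\times\theta^*\colon\LL(q,1_M)\times\E(C,Z)\longrightarrow\Cyl(H,1_M)\times\Cyl(F,Z).\]
The first factor is an isomorphism, and its domain is non-empty because it contains $(q,1)$. Hence $\theta^*$ is bijective on objects and on morphisms.
\end{proof}

\begin{remark}
Some hypothesis is needed, even in dimension 1. Let $\E$ be the four-element poset whose only strict relations are $a,b<c,d$. Then $c$ is the coproduct of $a$ and $b$ in the slice over $c$, but not in $\E$.
\end{remark}

\begin{theorem}\label{thm:crit}
Let $H=(F,h)$ and let $\theta$ be a universal cocylinder for $F$, with vertex $C$. A cocylinder $\zeta=(\theta,\eta)$ with vertex $q\colon C\to M$ is universal if and only if $(q\theta,\eta)$ is initial in $\Fill_W(h)$. Consequently, the following are equivalent:
\begin{enumerate}
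\item $W*H$ exists;
\item $\theta$ is the image of a universal cocylinder for $H$;
\item $\Fill_W(h)$ has an initial object.
\end{enumerate}
\end{theorem}
\begin{proof}
For $z\colon Z\to M$, the functor $\zeta^*\colon\LL(q,z)\to\Cyl(H,z)$ sends $(k,\beta)$ to $(k\theta,\beta\theta\cdot\eta)$. It is a map of discrete opfibrations over the isomorphism $\theta^*$. So it is invertible if and only if, for every $k\colon C\to Z$, the assignment $\beta\mapsto\beta\theta\cdot\eta$ is a bijection from the 2-cells $q\Rightarrow zk$ to the fillers from $h$ to $zk\theta$. As $z$ and $k$ vary, $zk$ ranges over all morphisms $C\to M$. Since $\E(C,M)\cong\Cyl(F,M)$, these conditions together say that $(q\theta,\eta)$ is initial.

Every object of $\Fill_W(h)$ has the form $(q\theta,\eta)$, so (ii) and (iii) are equivalent. Clearly (ii) implies (i). Finally, (i) implies (iii) by Theorem~\ref{thm:pres} and the first assertion.
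\end{proof}

\begin{remark}\label{rem:recover}
Marked oplax colimits are weighted colimits (see \cite[Recall~3.1]{Mes}). So Theorem~\ref{thm:crit} applies to them, with $\Fill_W(h)$ the category of marked oplax cocones for $H$ with vertex $1_M$. A triangle filled with an isomorphism is an initial object of $\LL(h_a,1_M)=h_a/\E(Fa,M)$. An oplax cocone with initial components is initial, since each modification axiom is an equation between morphisms out of one of the components. Hence $\dom$ reflects the universality of cocones filled with isomorphisms, which is \cite[Theorem~3.14]{Mes}. For an $\mathcal{F}$-diagram, the triangles $(h_a,1)\colon h_a\to 1_M$ form a marked oplax cocone, and we recover \cite[Proposition~4.3]{Mes}.
\end{remark}

\section{Kan extensions and cocompleteness}\label{sec:kan}

In this section, we rewrite the criterion of Theorem~\ref{thm:crit} as the existence of one left Kan extension. We then decide when a lax slice has all colimits.

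\begin{recall}\label{rec:oplax}
An oplax transformation $g$ from $W$ to $N$ has structure morphisms $g_a(f^*y)\to f^*g_b(y)$. The 2-natural transformations form the full subcategory of those whose structure morphisms are identities. The \emph{oplax colimit} of $F$ weighted by $W$ is an object $X$ representing the oplax transformations from $W$ to $\E(F-,Z)$. It is a colimit of $F$ for another weight; see Street's~\cite{Street} and Kelly's~\cite{Kelly}. If $X$ and $W*F$ both exist, the inclusion of the 2-natural transformations is represented by a morphism $p\colon X\to W*F$.

A \emph{coidentifier} of a 2-cell $\sigma\colon u\Rightarrow v\colon K\to X$ is a morphism $p\colon X\to C$ such that each $\E(p,Z)$ is an isomorphism onto the full subcategory of the $k\colon X\to Z$ with $k\sigma$ an identity. It is the colimit of the diagram $\sigma$ for the terminal weight.

A \emph{left Kan extension} of $t\colon X\to M$ along $p\colon X\to C$ is an initial object of the comma category $t\comma\E(p,M)$.
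\end{recall}

An oplax cone $h$ on $N$ gives an oplax transformation $\underline{h}$ from $W$ to $N$, with components constant at the $h_a$ and structure morphisms $h_f$.

\begin{proposition}\label{prop:kan}
Let $H=(F,h)$, and assume that $W*F$ and the oplax colimit $X$ exist. Let $t\colon X\to M$ correspond to $\underline{h}$. Then $\Fill_W(h)\cong t\comma\E(p,M)$. So $W*H$ exists if and only if $\Lan_pt$ exists, and then $W*H=\Lan_pt\colon W*F\to M$.
\end{proposition}
\begin{proof}
The equations \eqref{eq:filler} say exactly that a filler from $h$ to $g$ is a modification $\underline{h}\to g$. If $g$ corresponds to $q\colon W*F\to M$, such modifications correspond to 2-cells $t\Rightarrow qp$, naturally in $q$. We conclude by Theorem~\ref{thm:crit}.
\end{proof}

\begin{theorem}\label{thm:cocomplete}
Let $\E$ be a cocomplete 2-category and let $M\in\E$. The following are equivalent:
\begin{enumerate}
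\item $\ls{\E}{M}$ is cocomplete;
\item $\ls{\E}{M}$ has coidentifiers;
\item every $t\colon X\to M$ has a left Kan extension along every coidentifier $p\colon X\to C$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(iii), let $p$ be the coidentifier of $\sigma\colon u\Rightarrow v$. Consider the diagram $H=(F,h)$ formed by the 2-cell
\[\sigma\colon(u,1)\Rightarrow(v,t\sigma)\colon tu\to t,\]
with the terminal weight $W$. An object of $\Fill_W(h)$ is a morphism $g\colon X\to M$ with $g\sigma$ an identity, together with $\alpha\colon t\Rightarrow g$ such that $\alpha u=\alpha v\cdot t\sigma$. This equation always holds, by the interchange law. So $\Fill_W(h)\cong t\comma\E(p,M)$, and this has an initial object by Theorem~\ref{thm:crit}.

For (iii)$\Rightarrow$(i), take any $W$ and $H=(F,h)$, and let $X$ be the oplax colimit of $F$. The structure 2-cells of the universal oplax transformation assemble into one 2-cell between two morphisms
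\[\coprod_{f\colon a\to b,\ y\in W(b)}Fa\longrightarrow X.\]
By Recall~\ref{rec:oplax}, $p\colon X\to W*F$ is its coidentifier. So Proposition~\ref{prop:kan} applies.
\end{proof}

For a locally small category $M$, possibly large, let $\ls{\Cat}{M}$ be defined as in Recall~\ref{rec:slice}, with objects the functors from small categories to $M$. Colimits in $\Cat$ keep their universal property with respect to locally small categories. The first case of Theorem~\ref{thm:pres}, Theorem~\ref{thm:crit} and the two results above never use $M$ as the domain of an object. So they hold in this setting with the same proofs.

\begin{corollary}\label{cor:connected}
For a locally small category $M$, the 2-category $\ls{\Cat}{M}$ is cocomplete if and only if $M$ has small connected colimits.
\end{corollary}
\begin{proof}
Let $J$ be small and connected, and let $K$ be the discrete category on the arrows of $J$. Then $J\to\one$ is the coidentifier of the tautological 2-cell between the source and target functors $K\to J$. Left Kan extensions along it are colimits of shape $J$. So the condition is necessary.

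Conversely, let $p\colon X\to C$ be a coidentifier. The restriction functor $[C,\Set]\to[X,\Set]$ is fully faithful, so the counit $\Lan_p1\to1$ at the terminal functor is invertible. Since $(\Lan_p1)(c)=\pi_0(p\comma c)$, every $p\comma c$ is connected. Hence the pointwise formula for $\Lan_pt$ only involves connected colimits.
\end{proof}

\section{The weights lifted by every lax slice}\label{sec:weights}

In this section, we prove part (iii) of Theorem~\ref{thm:main}. We first describe the weight $T$ and define anchored weights. We then build from any weight $W$ a single lax slice in which the existence of $W$-colimits forces $W$ to be anchored. At the end, we examine what can be detected in $\Cat$.

\begin{construction}\label{cons:T}
For $f\colon a\to b$ in $\A$ and $x\in W(a)$, put
\[\Omega_W(f,x)=\pi_0\bigl(W(f)\comma x\bigr).\]
Its elements are the classes $[y,\xi]$ of pairs $y\in W(b)$, $\xi\colon f^*y\to x$, subject to the relations $[y,\xi\circ f^*\upsilon]=[y',\xi]$ for $\upsilon\colon y\to y'$. Morphisms $\xi'\colon x\to x'$ and $k\colon a'\to a$ act by
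\[\xi'\circ[y,\xi]=[y,\xi'\xi],\qquad k^*[y,\xi]=[y,k^*\xi]\in\Omega_W(fk,k^*x).\]
The set $\Omega_W(1_a,x)$ has the single element $\omega_x=[x,1]$, and
\begin{equation}\label{eq:gen}
[y,\xi]=\xi\circ f^*\omega_y.
\end{equation}

Let the objects of $T(a)$ be the morphisms of $\A$ with domain $a$. For $f\colon a\to b$ and $e\colon a\to c$, put $T(a)(f,e)=\Omega_{\A(-,c)}(f,e)$. Its elements are classes $[r,\sigma]$ with $r\colon b\to c$ and $\sigma\colon rf\Rightarrow e$. For $[w,\xi]\in\Omega_W(e,x)$, define
\[[w,\xi]\circ[r,\sigma]=[r^*w,\ \xi\circ W(\sigma)_w]\in\Omega_W(f,x).\]
This respects the relations in the first variable by naturality of $W(\sigma)$. It respects those in the second because $W(\delta f)_w=f^*(W(\delta)_w)$ for $\delta\colon r\Rightarrow r'$. For representable $W$ it reads $[r',\sigma']\circ[r,\sigma]=[r'r,\sigma'\cdot r'\sigma]$, and makes $T(a)$ a category with identities $[1,1]$. For general $W$ it is a right action of $T(a)$, compatible with the two actions above, by 2-functoriality of $W$.

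For $\kappa\colon k\Rightarrow k'\colon a'\to a$ and $\omega\in\Omega_W(f,x)$, naturality of $W(\kappa)$ gives
\begin{equation}\label{eq:twocell}
W(\kappa)_x\circ k^*\omega=k'^*\omega\circ[1,f\kappa].
\end{equation}
Taking $W$ representable, we see that $k^*f=fk$ and $T(\kappa)_f=[1,f\kappa]$ define a 2-functor $T\colon\A\op\to\Cat$. This is the classical weight for conical oplax colimits, see Street's~\cite{Street}.

The object $1_a$ is initial in $T(a)$, and we write $\iota_e=[e,1]\colon1_a\to e$. By initiality, the objects $1_a$ and the morphisms $\iota_e$ form an oplax cone $\iota$ on $T$.
\end{construction}

\begin{lemma}\label{lem:bar}
Let $h$ be an oplax cone on $N$ and let $\alpha$ be a filler from $h$ to $g\colon W\to N$. In the notation above, put
\[\hat h(f)=f^*h_b,\qquad \hat h[r,\sigma]=N(\sigma)_{h_c}\circ f^*(h_r),\qquad \ov\alpha[y,\xi]=g(\xi)\circ f^*(\alpha_y).\]
Then $\hat h\colon T\to N$ is 2-natural and sends $\iota$ to $h$. The maps $\ov\alpha\colon\Omega_W(f,x)\to N(a)(\hat h(f),g(x))$ are well defined and satisfy
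\begin{equation}\label{eq:bar}
\ov\alpha(\xi\circ\omega\circ m)=g(\xi)\circ\ov\alpha(\omega)\circ\hat h(m),\qquad \ov\alpha(k^*\omega)=k^*\ov\alpha(\omega),\qquad\ov\alpha(\omega_x)=\alpha_x.
\end{equation}
\end{lemma}
\begin{proof}
The first equation in \eqref{eq:filler} shows that $\ov\alpha$ is well defined. In \eqref{eq:bar}, only the compatibility with $m=[r,\sigma]\colon f\to e$ is not immediate. For $\omega=[w,\xi]$ we have
\begin{align*}
\ov\alpha(\omega\circ m)&=g(\xi)\circ N(\sigma)_{g(w)}\circ f^*(\alpha_{r^*w})\\
&=g(\xi)\circ N(\sigma)_{g(w)}\circ f^*r^*(\alpha_w)\circ f^*(h_r)\\
&=g(\xi)\circ e^*(\alpha_w)\circ N(\sigma)_{h_c}\circ f^*(h_r)=\ov\alpha(\omega)\circ\hat h(m).
\end{align*}
The formula for $\hat h[r,\sigma]$ is the special case of $\ov\alpha$ in which $W=\A(-,c)$, $g(r)=r^*h_c$ and $\alpha_r=h_r$. So $\hat h$ is well defined, preserves composition, commutes with each $k^*$ and sends $\iota_e$ to $h_e$. Finally $h_1=1$ gives $\hat h[1,f\kappa]=N(\kappa)_{\hat h(f)}$, so that $\hat h$ preserves identities and is 2-natural.
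\end{proof}

For every 2-natural $l\colon W\to T$, the morphisms $\iota_{l(x)}$ form a filler from $\iota$ to $l$, again by initiality. Lemma~\ref{lem:bar} associates to it the \emph{canonical maps}
\[\lambda\colon\Omega_W(f,x)\to T(a)(f,l(x)),\qquad\lambda[y,\xi]=l(\xi)\circ f^*(\iota_{l(y)}).\]
Since $\hat\iota[r,\sigma]=[1,\sigma]\circ[r,1]=[r,\sigma]$, we have $\hat\iota=1_T$, and therefore
\begin{equation}\label{eq:lambda}
\lambda(\xi\circ\omega\circ m)=l(\xi)\circ\lambda(\omega)\circ m,\qquad\lambda(k^*\omega)=k^*\lambda(\omega).
\end{equation}

\begin{definition}
An \emph{anchor} for $W$ is a 2-natural transformation $l\colon W\to T$ whose canonical maps are all bijective. A weight is \emph{anchored} if it has an anchor.
\end{definition}

\begin{construction}\label{cons:S}
Given $W$, let $S(a)$ be the category that contains $T(a)$ and two copies of $W(a)$ as disjoint full subcategories. The morphisms from $f\in T(a)$ to $x$, in either copy, are the elements of $\Omega_W(f,x)$. There are no other objects or morphisms, and composition is given by the actions of Construction~\ref{cons:T}. By \eqref{eq:twocell}, this defines a 2-functor $S\colon\A\op\to\Cat$. It contains $T$ and has two inclusions $i_1,i_2\colon W\to S$.

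Notice that $1_a$ is initial in $S(a)$. Moreover, an object that maps to both copies of $W(a)$ must lie in $T(a)$.
\end{construction}

\begin{theorem}\label{thm:class}
For a weight $W\colon\A\op\to\Cat$, the following are equivalent:
\begin{enumerate}
\item $W$ is anchored;
\item $\dom\colon\ls{\E}{M}\to\E$ lifts $W$-colimits, for every 2-category $\E$ and every $M\in\E$;
\item the lax slice $\ls{[\A\op,\Cat]}{S}$ has $W$-colimits.
\end{enumerate}
If $l$ is an anchor and $W*F$ exists, the colimit of $H=(F,h)$ is the morphism $W*F\to M$ that corresponds to $\hat hl$. Its coprojection at $x$ is filled with $h_{l(x)}$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $l$ be an anchor and let $h$ be an oplax cone on any $N$. The morphisms $\eta_x=\hat h(\iota_{l(x)})=h_{l(x)}$ form a filler from $h$ to $\hat hl$, and $\ov\eta=\hat h\lambda$. By Theorem~\ref{thm:crit}, it suffices to show that $(\hat hl,\eta)$ is initial in $\Fill_W(h)$.

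Let $\eps_x\in\Omega_W(l(x),x)$ be the element with $\lambda(\eps_x)=1$. By \eqref{eq:lambda} and the injectivity of $\lambda$,
\begin{equation}\label{eq:eps}
\xi\circ\eps_x=\eps_{x'}\circ l(\xi)\qquad\text{and}\qquad k^*\eps_x=\eps_{k^*x}
\end{equation}
for all $\xi\colon x\to x'$ and $k\colon a'\to a$. Given $(g,\alpha)\in\Fill_W(h)$, put $\gamma_x=\ov\alpha(\eps_x)$. By \eqref{eq:bar} and \eqref{eq:eps}, this is a modification $\hat hl\to g$, and
\[\gamma_x\circ\eta_x=\ov\alpha(\eps_x\circ\iota_{l(x)})=\ov\alpha(\omega_x)=\alpha_x.\]
If $\gamma'\colon(\hat hl,\eta)\to(g,\alpha)$ is any morphism, then
\[\ov\alpha[y,\xi]=g(\xi)\circ f^*(\gamma'_y)\circ f^*(\eta_y)=\gamma'_x\circ\ov\eta[y,\xi].\]
Taking $[y,\xi]=\eps_x$ gives $\gamma_x=\gamma'_x$. This also proves the last assertion of the theorem.

(ii)$\Rightarrow$(iii) holds because $[\A\op,\Cat]$ is cocomplete.

(iii)$\Rightarrow$(i). Regard $\iota$ as an oplax cone on $S$. By the Yoneda lemma, it defines a diagram in the lax slice over $S$ whose domain is the Yoneda embedding. By Theorem~\ref{thm:crit}, the corresponding category of fillers has an initial object. Since $1_a$ is initial in $S(a)$, every $g\colon W\to S$ has exactly one filler. So $[\A\op,\Cat](W,S)$ has an initial object $l$.

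As $l$ maps to both $i_1$ and $i_2$, it takes values in $T$. The modification $\eps\colon l\to i_1$ has components $\eps_x\in\Omega_W(l(x),x)$ that satisfy \eqref{eq:eps}. By \eqref{eq:lambda}, the morphisms $\lambda(\eps_x)$ form a modification $l\to l$. This is the identity, since $l$ is initial. Hence $\lambda(\eps_x\circ m)=m$ for all $m\colon f\to l(x)$. On the other hand, \eqref{eq:eps} and \eqref{eq:gen} give
\begin{equation}\label{eq:section}
\eps_x\circ\lambda[y,\xi]=\eps_x\circ l(\xi)\circ f^*(\iota_{l(y)})=\xi\circ f^*(\eps_y\circ\iota_{l(y)})=\xi\circ f^*\omega_y=[y,\xi].
\end{equation}
So $\lambda$ is bijective and $l$ is an anchor.
\end{proof}

\begin{example}\label{ex:conical}
Let $\A$ be an ordinary category, so that $T(a)=a/\A$. The terminal weight is anchored if and only if each connected component of $\A$ has a terminal object. Indeed, an anchor gives on each component a cocone $e_a\colon a\to c$ with every $e_a$ terminal in $a/\A$. Both $1_c$ and $e_c$ are endomorphisms of $e_c$ in $c/\A$, so $e_c=1_c$, and $c$ is terminal in its component. The converse is immediate.
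\end{example}

\begin{example}\label{ex:arrow}
Let $\A$ be a single arrow $u\colon0\to1$. A weight is a functor $d\colon W_1\to W_0$, and $T(1)=\one$, $T(0)=\{1_0\to u\}$. An anchor must send $x\in W_0$ to $u$ if $d\comma x$ is non-empty, and to $1_0$ otherwise. This rule always defines a 2-natural transformation. So \emph{$d$ is anchored if and only if every $d\comma x$ is empty or connected}. In particular, every initial functor is an anchored weight.

The functor $0\colon\one\to\two$ is the weight for the \emph{lax colimit of an arrow} $f\colon K_0\to K_1$. This colimit is universal with coprojections $k_0$, $k_1$ and a 2-cell $k_1f\Rightarrow k_0$. In $\Cat$, it contains $K_1$ and $K_0$ as complementary full subcategories. The morphisms from $z_1\in K_1$ to $z_0\in K_0$ are the morphisms $z_1\to fz_0$, and there are none in the other direction.

By Theorem~\ref{thm:class}, the lax colimit $q$ of an arbitrary arrow $(f,\alpha)\colon t_0\to t_1$ of a lax slice is given by $qk_1=t_1$, $qk_0=t_1f$ and the identity 2-cell. Its coprojection from $t_0$ is filled with $\alpha$, which need not be invertible.
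\end{example}

The lax slice in Theorem~\ref{thm:class}(iii) is taken in a 2-category of presheaves. We now ask whether $\Cat$ would do. We use the following property of the \emph{flexible} weights of Bird, Kelly, Power and Street's~\cite{BKPS}: every pseudonatural transformation from a flexible weight to a 2-functor $\A\op\to\Cat$ is isomorphic to a 2-natural one \cite[Theorem~4.7]{BKP}. The weights for coinserters, coequifiers, coinverters, cocomma objects and pseudocolimits are all flexible.

\begin{theorem}\label{thm:cattest}
Assume that $W$ is flexible or that $\A$ is an ordinary category. Then $W$ is anchored if and only if $\ls{\Cat}{M}$ has $W$-colimits for every small category $M$.
\end{theorem}
\begin{proof}
One direction follows from Theorem~\ref{thm:class}. Assume that all these colimits exist.

For $F\colon\A\to\Cat$, the category $S*F$ is the coend of the categories $S(a)\times Fa$, and its morphisms are composites of images of their morphisms. We write $\langle n,z\rangle$ for the image of $(n,z)$. The three parts of $S$ define a functor from $S*F$ to the poset $\{1\leftarrow0\to2\}$. The inclusion of each object of this poset is a fibration or an opfibration, so pullback along it preserves colimits~\cite{Con}. Thus the three fibres are $T*F$ and two copies of $W*F$, and they are full subcategories. We identify $W*F$ with its first copy. A \emph{coreflection} of $v\in W*F$ is a morphism $s\to v$, with $s\in T*F$, through which every morphism from an object of $T*F$ to $v$ factors uniquely.

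\emph{Step 1: every $v\in W*F$ has a coreflection.} Put $M=S*F$ and let $\mu\colon S\to\Cat(F-,M)$ be the universal cocylinder. By Theorem~\ref{thm:crit}, $\Fill_W(\mu\iota)$ has an initial object $(g,\eta)$. We also regard $g$ as a functor $W*F\to M$. The morphisms $\mu(\omega_x)$ form a filler to $\mu i_1$, and likewise to $\mu i_2$. So $g$ takes values in $T*F$, and there is a natural transformation $\eps_v\colon g(v)\to v$ with $\eps\cdot\eta=\mu(\omega)$.

By Lemma~\ref{lem:bar}, there is a 2-natural transformation $S\to\Cat(F-,M)$ given by $\mu$ on $T$, by $g$ on both copies of $W$, and by $\ov\eta$ on the remaining morphisms. It corresponds to a functor $R\colon M\to M$. This is the identity on $T*F$, agrees with $g$ on $W*F$, and sends $\mu(\omega)$ to $\eta$. The components of $\eta$ lie in $T*F$, so $R\eps\cdot\eta=R(\eps\cdot\eta)=\eta$. By initiality $R\eps=1$. Hence $R(\eps_v\circ m)=m$ for all $m\colon s\to g(v)$ in $T*F$.

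Conversely, $\eps_v\circ R(\psi)=\psi$ for all $\psi\colon s\to v$ with $s\in T*F$. Indeed, this holds for $\psi=\langle\omega_x,z\rangle$. It is stable under precomposition with morphisms of $T*F$ and, by naturality of $\eps$, under postcomposition with morphisms of $W*F$. By \eqref{eq:gen} and the relation $\langle f^*\omega_y,z\rangle=\langle\omega_y,(Ff)z\rangle$, every $\psi$ is such a composite. So $\eps_v$ is a coreflection.

\emph{Step 2: for every $\varphi\colon F\to F'$, the functor $\Phi=S*\varphi$ preserves coreflections.} Let $F''$ be the lax colimit of the arrow $\varphi$ in $[\A,\Cat]$. As $S*-$ preserves colimits, $S*F''$ is the lax colimit of $\Phi$, described in Example~\ref{ex:arrow}. Its full subcategory $T*F''$ consists of the objects of $T*F$ and of $T*F'$.

Let $v\in W*F$ and let $s\to v$ be its coreflection in $S*F''$. Some object of $T*F$ maps to $v$, and hence to $s$. So $s\in T*F$, and $s\to v$ is also a coreflection in $S*F$. For $s'\in T*F'$, composition with its image under $\Phi$ is the bijection
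\[(S*F')(s',\Phi s)=(S*F'')(s',s)\cong(S*F'')(s',v)=(S*F')(s',\Phi v).\]
Since coreflections are unique up to isomorphism, this proves the claim.

\emph{Step 3: construction of an anchor.} For $F=\A(a,-)$ we have $S*F=S(a)$. So every $x\in W(a)$ has a coreflection $\eps_x\colon l(x)\to x$ in $S(a)$, and the functors $k^*$ preserve coreflections. By uniqueness of factorizations, any choice of coreflections makes $l$ a pseudonatural transformation $W\to T$ and $\eps$ a modification.

If $W$ is flexible, we replace $l$ by an isomorphic 2-natural transformation and transport $\eps$. If $\A$ is an ordinary category, consider the functors $\pi_a\colon S(a)\to S*\Delta\one$ induced by $\A(a,-)\to\Delta\one$. They preserve coreflections, and they restrict to the discrete opfibrations $T(a)=a/\A\to\A=T*\Delta\one$. Choose a coreflection of each object of $W*\Delta\one$. By unique lifting of isomorphisms, each $x\in W(a)$ has exactly one coreflection that $\pi_a$ sends to the chosen one. Since $\pi_{a'}k^*=\pi_a$, these coreflections are strictly preserved by every $k^*$, and the resulting $l$ is 2-natural.

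In both cases $\eps$ satisfies \eqref{eq:eps}, so \eqref{eq:section} holds. It shows that $\lambda$ is a section of the bijection $\eps_x\circ-$. Therefore $l$ is an anchor.
\end{proof}

\begin{example}\label{ex:klein}
Theorem~\ref{thm:cattest} fails for general weights. Let $G=\mathbb{Z}/2\times\mathbb{Z}/2$, and let $X$ be the disjoint union of the quotients of $G$ by its three subgroups of order 2. Every element of $G$ fixes a point of $X$, but no point is fixed by the whole of $G$.

Let $\A$ have two objects $a$ and $c$, with $\A(a,a)=G$ discrete, $\A(c,c)=\one$ and $\A(c,a)=\varnothing$. Let $\A(a,c)$ be the indiscrete category on $X$, with composition given by the action of $G$. Obtain $W$ from $\A(-,c)$ by enlarging $\A(a,c)$ to the indiscrete category on $X\sqcup\{\infty\}$, with $\infty$ fixed by $G$. As $T(a)$ has no fixed object, there is no 2-natural transformation $W\to T$. So $W$ is not anchored.

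Nevertheless, every diagram $(F,h)$ in every $\ls{\Cat}{M}$ has a $W$-colimit. Put $N=\Cat(F-,M)$. Fillers and modifications extend uniquely from $\A(-,c)$ to $W$, by transport along the isomorphism $s\cong\infty$ for any $s\in X$. The result does not depend on $s$, and so is compatible with $G$. Hence the restriction $\Fill_W(h)\to\Fill_{\A(-,c)}(h)\cong h_c/N(c)$ is fully faithful. To find an initial object, it then suffices to extend $h_c\in N(c)$ to a 2-natural transformation $W\to N$. For this we need a $G$-invariant functor $n\colon Fa\to M$ and natural isomorphisms $\rho_s\colon h_cF(s)\Rightarrow n$, compatible with the 2-cells $s\Rightarrow s'$ and satisfying $\rho_sF(g)=\rho_{sg}$.

If $g$ fixes $z\in Fa$, then $F(s\Rightarrow sg)_z$ is the identity for every $s$. To see this, choose $s_1$ fixed by $g$ and factor the 2-cell as $s\Rightarrow s_1=s_1g\Rightarrow sg$. The component at $z$ of the second factor is $F(s_1\Rightarrow s)_{gz}$, which is inverse to that of the first. Now fix $s_0\in X$ and a representative $z$ of each orbit of objects of $Fa$. By what we just showed, the formulas
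\[n(gz)=h_cF(s_0)z,\qquad(\rho_s)_{gz}=h_c\bigl(F(sg\Rightarrow s_0)_z\bigr)\]
are well defined, and they satisfy the required equations on objects. There is a unique definition of $n$ on morphisms that makes one, and hence every, $\rho_s$ natural. It is $G$-invariant by uniqueness.
\end{example}

\section{Change of base}\label{sec:base}

In this section, we apply the preceding results to the change of base between lax slices of $\Cat$. We first find the colimits preserved by all changes of base. We then fix the opfibration, and decide when its change of base is a left 2-adjoint. For a small category $B$, we write $\LL_B=\ls{\Cat}{B}$.

\begin{recall}[{\cite[Proposition~5.3]{Mes}}]
Let $\tau\colon P\to B$ be a split opfibration of small categories, with fibre inclusions $i_b\colon P_b\to P$ and transition functors $u_!\colon P_b\to P_{b'}$ for $u\colon b\to b'$. The 2-functor $\tau^*\colon\LL_B\to\LL_P$ sends $t\colon K\to B$ to the projection $K\times_BP\to P$. It sends $(f,\alpha)$ to the functor $(k,e)\mapsto(fk,(\alpha_k)_!e)$, in a triangle filled with the chosen lifts of the $\alpha_k$. Its action on 2-cells is also given by the chosen lifts.
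\end{recall}

An object $b\in B$ gives an object $[b]\colon\one\to B$ of $\LL_B$, functorially, and $\tau^*[b]=i_b$. For $t\in\LL_B$ and $z\in\LL_P$, define functors $\nu t,\Pi_z\colon B\op\to\Cat$ by
\[(\nu t)(b)=\LL_B([b],t)=b\comma t,\qquad\Pi_z(b)=\LL_P(\tau^*[b],z).\]
So $\nu t$ is the free split fibration on $t$. The case $\tau=1_B$ of the next lemma is the known fact that $\nu$ is 2-fully faithful; see for example~\cite{CLP}.

\begin{lemma}\label{lem:nerve}
The assignment $m\mapsto m\circ\tau^*(-)$ is an isomorphism
\[\LL_P(\tau^*t,z)\cong[B\op,\Cat](\nu t,\Pi_z),\]
2-natural in $t$ and $z$.
\end{lemma}
\begin{proof}
The assignment is clearly 2-natural. Let $t\colon K\to B$. The morphisms $c_k=(k,1)\colon[tk]\to t$, with the 2-cells $c_k\Rightarrow c_{k'}\circ[t\kappa]$ given by the arrows $\kappa\colon k\to k'$, form an oplax cocone $c$. For any $N\colon B\op\to\Cat$, evaluation at $c$ is an isomorphism from $[B\op,\Cat](\nu t,N)$ to the category of oplax cones on $Nt\op$. Its inverse sends $h$ to the transformation that maps an object $(k,u\colon b\to tk)$ to $u^*h_k$, and a morphism $\kappa$ out of it to $u^*h_\kappa$.

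Taking $N=\Pi_z$, it remains to see that $\tau^*c$ is a universal oplax cocone. Its image under $\dom$ is the usual cocone that exhibits the Grothendieck construction $K\times_BP$ as the oplax colimit of $k\mapsto P_{tk}$. Its components are strictly commutative triangles. So it is universal by Remark~\ref{rem:recover}.
\end{proof}

\begin{theorem}\label{thm:stable}
A weighted colimit in $\ls{\Cat}{B}$ is preserved by $\tau^*$ for every split opfibration $\tau$ over $B$ if and only if it is preserved by $b\comma-\colon\ls{\Cat}{B}\to\Cat$ for every $b\in B$.
\end{theorem}
\begin{proof}
If every $b\comma-$ preserves the colimit, then so does $\nu$. By Lemma~\ref{lem:nerve}, every $\LL_P(\tau^*-,z)$ sends it to a limit, which means that $\tau^*$ preserves it. Conversely, for the projection $\tau\colon b/B\to B$ we have $\dom\tau^*\cong b\comma-$, and $\dom$ preserves all colimits by Theorem~\ref{thm:pres}.
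\end{proof}

\begin{proposition}\label{prop:obstruction}
If $\tau^*$ preserves lax colimits of arrows, then every transition functor of $\tau$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $u\colon b\to b'$. By Example~\ref{ex:arrow}, the lax colimit of $[u]$ is the functor $\two\to B$ constant at $b'$, with coprojections $(0,1_{b'})$ from $[b']$ and $(1,u)$ from $[b]$. Applying $\dom\tau^*$ gives a cocylinder with vertex $\two\times P_{b'}$ and coprojections $k_1=(0,-)$ and $k_0=(1,u_!-)$. By the hypothesis and Theorem~\ref{thm:pres}, it is a lax colimit of $u_!$ in $\Cat$. So $k_0$ is an isomorphism onto the full subcategory complementary to the image of $k_1$, which is $\{1\}\times P_{b'}$.
\end{proof}

\begin{remark}\label{rem:larger}
By the argument of Remark~\ref{rem:recover}, weighted oplax colimits lift to every lax slice, with strictly commutative coprojections. So their weights are anchored. By \cite[Theorem~5.5]{Mes}, applied with only the identities marked, every $\tau^*$ preserves these colimits. By Proposition~\ref{prop:obstruction}, some $\tau^*$ do not preserve lax colimits of arrows. Hence the anchored weight $0\colon\one\to\two$ is not in the saturation of the weights for oplax colimits.
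\end{remark}

\begin{theorem}\label{thm:adjoint}
The 2-functor $\tau^*\colon\ls{\Cat}{B}\to\ls{\Cat}{P}$ has a right 2-adjoint if and only if both the following conditions hold:
\begin{enumerate}
\item every transition functor of $\tau$ is an isomorphism;
\item the presheaf of objects of $\Pi_{1_P}$, namely
\[b\longmapsto\{(k,\alpha)\mid k\colon P_b\to P,\ \alpha\colon i_b\Rightarrow k\},\]
is a coproduct of representables.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nerve} and the full faithfulness of $\nu$, a right 2-adjoint exists if and only if each $\Pi_z$ is isomorphic to $\nu s$ for some $s\colon Y\to B$. The presheaf of objects of $\nu s$ is $\coprod_{y\in Y}B(-,sy)$, so (ii) is necessary. Condition (i) is necessary by Proposition~\ref{prop:obstruction}.

Assume (i) and (ii), and fix $z\colon Z\to P$. Each $\Pi_z(b)\to\Cat(P_b,Z)$ is a discrete opfibration, and $u^*=\Pi_z(u)$ lies over the isomorphism $\Cat(u_!,Z)$. By cancellation, $u^*$ is a discrete opfibration.

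Choose a generator of each representable summand in (ii). Call an object $(k,\alpha)$ of $\Pi_z(b)$ \emph{generic} if $(zk,\alpha)$ is one of these generators. For an arbitrary $(k,\alpha)$, we have $(zk,\alpha)=u^*(k_0,\alpha_0)$ for a unique morphism $u$ and a unique generator $(k_0,\alpha_0)$. Hence $(k,\alpha)=u^*y$ for a unique morphism $u$ and a unique generic object $y$, namely $y=(k(u_!)^{-1},\alpha_0)$.

Let $Y$ be the full subcategory of the Grothendieck construction of $\Pi_z$ on the generic objects, with projection $s\colon Y\to B$. A morphism $y\to y'$ is a pair $(u,m)$ with $u\colon sy\to sy'$ and $m\colon y\to u^*y'$. Consider the natural transformation $\nu s\to\Pi_z$ that sends an object $(y,v\colon b\to sy)$ to $v^*y$, and a morphism $(u,m)$ out of it to $v^*m$. By the previous paragraph, it is bijective on objects. For the same reason, the pairs $(u,m)$ with domain $y$ correspond bijectively to the morphisms of $\Pi_z(sy)$ with domain $y$. The discrete opfibration $v^*$ maps these bijectively to the morphisms with domain $v^*y$. Therefore $\nu s\cong\Pi_z$.
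\end{proof}

\begin{example}
For a projection $\tau\colon B\times Y\to B$, the presheaf in (ii) is a coproduct of presheaves of cones over diagrams $Y\to B$, and every such diagram occurs. So $\tau^*$ has a right 2-adjoint if and only if each of these presheaves of cones is a coproduct of representables, that is, $B$ has multilimits of shape $Y$.
\end{example}

\begin{corollary}
Assume that $B$ has an initial or a terminal object. Then $\tau^*$ preserves all weighted colimits if and only if $\tau$ is isomorphic, as a split opfibration, to a projection $B\times Y\to B$.
\end{corollary}
\begin{proof}
If $\tau^*$ preserves all colimits, the functor $b\mapsto P_b$ inverts all morphisms, by Proposition~\ref{prop:obstruction}. The hypothesis on $B$ then makes it isomorphic to a constant functor.

Conversely, let $\tau$ be a projection, so that $\tau^*=-\times1_Y$. Write a colimit in $\LL_B$ as $q=\Lan_pt$, with unit $\eta$, as in Proposition~\ref{prop:kan}. Since $-\times Y$ preserves colimits in $\Cat$, we need to show that $\eta\times1$ exhibits $q\times1$ as the left Kan extension of $t\times1$ along $p\times1$. After transposing, this splits into two statements about extensions along $p$, with values in $B^Y$ and in $Y^Y$.

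The first is that the diagonal $\Delta\colon B\to B^Y$ preserves $\Lan_pt$. This holds because a 2-cell $\Delta q\Rightarrow g$ is a family of 2-cells $q\Rightarrow g(-)(y)$ compatible with the morphisms of $Y$, and likewise for $t$. The second is that the functor constant at $1_Y$ is the extension of its own restriction along $p$. This holds because $\Cat(p,Y^Y)$ is fully faithful.
\end{proof}

\end{document}
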